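\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\bc}{{\mathbb C}}
\newcommand{\bz}{{\mathbb Z}}
\newcommand{\G}{\Gamma}
\newcommand{\calg}{{\mathcal G}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\tv}{\tilde v}
\newcommand{\tu}{\tilde u}
\newcommand{\bS}{\bar S}

\begin{document}

\title{The link of $\{f(x,y)+z^n=0\}$ for an arbitrary reduced $f$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study what the link of a suspension singularity $f(x,y)+z^n$ remembers when $f$ is any reduced plane curve germ. If the link is a rational homology sphere, then it determines $n$ and the equisingularity type of $f$, up to permuting the exponents of a Brieskorn polynomial. Mendris and N\'emethi proved this for irreducible $f$. We deduce it from two more general results. First, for fixed $n$ and with no hypothesis on the link, we find all pairs of germs with the same link: they differ by an explicit move on splice diagrams. Second, the link determines $n$, with the same Brieskorn exception, whenever all exceptional curves are rational. Examples show that for reducible $f$ the Milnor number does not remove the remaining ambiguities.
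\end{abstract}

\maketitle

\section{Introduction.}

By a theorem of Neumann \cite{Ne}, the oriented link of a normal surface singularity and its minimal resolution graph determine each other. For a hypersurface one would like to go further and read an equation from the link, up to equisingularity. This article treats the problem for the suspensions $f(x,y)+z^n$. Throughout, $f$ is a reduced singular plane curve germ, $n\geq2$, and $L(f,n)$ is the oriented link. Homeomorphisms of links preserve orientations.

Laufer \cite{La2} showed that $L(f,2)$ determines $f$ if it is a rational homology sphere. Pichon \cite{P1,P2} proved that a given manifold has only finitely many realizations as $L(f,n)$. Mendris and N\'emethi \cite{MN} solved the problem for \emph{irreducible} $f$. In that class the link determines $(f,n)$, up to the choice of the $z$-axis in a Brieskorn polynomial, outside two families whose graphs have a vertex of positive genus. Inside these families the link and the Milnor number suffice. Braun and N\'emethi \cite{BN} recovered the Newton diagram of a non-degenerate germ, up to a natural equivalence, from a rational homology sphere link.

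We allow every reduced $f$. A new kind of coincidence then appears, which is best described on the minimal splice diagram $\Delta(f)$ of \cite{EN}. Cut the diagram at an edge $e$ and let $S$ be one of the two halves. For an arrowhead in $S$, multiply the weights adjacent to, but not on, the path from $e$ to that arrowhead. Let $R_S$ be the sum of these products.

\vspace{2mm}

\noindent{\bf Definition.} A path from a leaf to an arrowhead is an \emph{$n$-path} if

(i) at each of its nodes, the weight in the direction of the leaf is divisible by $n$;

(ii) for each of its edges, the half $S$ containing the arrowhead has $(n,R_S)=1$.

\noindent To \emph{reverse} the path means to make the following change, leaving the rest of the diagram untouched.

\begin{center}
\begin{picture}(340,72)(0,0)
\put(30,52){\circle*{4}}\put(90,52){\circle*{4}}
\put(170,52){\circle*{4}}\put(265,52){\circle*{4}}
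\put(30,52){\line(1,0){170}}\put(235,52){\vector(1,0){85}}
\put(218,52){\makebox(0,0){$\cdots$}}
\put(75,60){\makebox(0,0){$n\alpha_1$}}\put(103,60){\makebox(0,0){$\beta_1$}}
\put(155,60){\makebox(0,0){$n\alpha_2$}}\put(183,60){\makebox(0,0){$\beta_2$}}
\put(250,60){\makebox(0,0){$n\alpha_k$}}\put(278,60){\makebox(0,0){$\beta_k$}}
\put(175,35){\makebox(0,0){$\Downarrow$}}
\put(320,10){\circle*{4}}\put(90,10){\circle*{4}}
\put(170,10){\circle*{4}}\put(265,10){\circle*{4}}
\put(200,10){\vector(-1,0){170}}\put(235,10){\line(1,0){85}}
\put(218,10){\makebox(0,0){$\cdots$}}
\put(77,18){\makebox(0,0){$\alpha_1$}}\put(105,18){\makebox(0,0){$n\beta_1$}}
\put(157,18){\makebox(0,0){$\alpha_2$}}\put(185,18){\makebox(0,0){$n\beta_2$}}
\put(252,18){\makebox(0,0){$\alpha_k$}}\put(280,18){\makebox(0,0){$n\beta_k$}}
\end{picture}
\end{center}

\noindent Two germs $f,f'$ are \emph{$n$-twins} if $\Delta(f')$ arises from $\Delta(f)$ by reversing a (possibly empty) set of disjoint $n$-paths, and the reversed paths are $n$-paths of $\Delta(f')$.

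\vspace{2mm}

Our main result is proved in \ref{main}.

\vspace{2mm}

\noindent{\bf Theorem 1.} {\em Let $f,f'$ be reduced singular plane curve germs and let $n,n'\geq2$.

(a) $L(f,n)\cong L(f',n)$ if and only if $f$ and $f'$ are $n$-twins.

(b) Assume that $L(f,n)\cong L(f',n')$ and that all vertices of the resolution graph have genus zero (cycles are allowed). Then $n=n'$, unless $f$ and $f'$ are equisingular with $x^{n'}+y^a$ and $x^n+y^a$ for some $a$.

(c) Assume that $L(f,n)\cong L(f',n')$ is a rational homology sphere. Then, with the same exception, $n=n'$ and $f,f'$ are equisingular.}

\vspace{2mm}

We add three comments.

(1) The hypotheses of (b) and (c) cannot be dropped, and the hypothesis of (b) is not enough for (c), see \ref{ex1}. The statement of \cite{MN} about the Milnor number fails for reducible germs. There are non-equisingular twins with the same characteristic polynomial (\ref{ex2}). There are also suspensions with the same link and Milnor number, but different exponents and multiplicities (\ref{ex3}).

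(2) We do not classify the coincidences which have both $n\neq n'$ and a vertex of positive genus. For two irreducible germs these are the families S1 and S2 of \cite{MN}.

(3) The proof in \cite{MN} is an algorithm based on determinants of subgraphs. We compare instead two cyclic actions on one manifold. Positivity of the linking pairing shows that they have the same orbits on the set of Seifert pieces; this step plays the role of the $\beta$-invariant of \cite{MN}. A congruence modulo $n-1$ between Euler characteristics then controls the two quotients.

\vspace{2mm}

The exponent and the equisingularity type of $f$ determine the embedded topological type, the equivariant Hodge numbers and the multiplicity of $f+z^n$ (cf. the introduction of \cite{MN}). Hence (c) proves the conjecture of \cite{MN} on hypersurface links within the class of all suspensions.

\vspace{2mm}

\noindent{\bf Corollary 1.} {\em Two suspension singularities with the same rational homology sphere link have the same embedded topological type, equivariant Hodge numbers and multiplicity.}

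\vspace{2mm}

Part (a) has the following immediate consequence.

\vspace{2mm}

\noindent{\bf Corollary 2.} {\em The link $L(f,n)$ and the integer $n$ always determine the number of branches of $f$. They determine the equisingularity type of $f$ if no leaf of $\Delta(f)$ has weight divisible by $n$.}

\section{Splice diagrams associated with plane curve germs}

\subsection{The splice decomposition.}\label{splice}
The facts recalled here and in \ref{sides} are from \cite[Chapters I--III]{EN}. Let $K\subset S^3$ be the link of $f$. The diagram $\Delta=\Delta(f)$ is a complete invariant of the equisingularity type. It is a tree whose vertices are nodes (of degree $\geq3$), leaves and arrowheads. Only $f=xy$ has no node. The edges at a node $v$ carry pairwise coprime positive weights, with product $P_v$. An edge to a leaf has weight $\geq2$. The edge determinants are positive: if an edge joins nodes $u,v$ with weights $w_u,w_v$, then $w_u^2w_v^2>P_uP_v$.

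The construction of $\Delta$ from Puiseux expansions provides a point $o\in\Delta$, the \emph{root}, such that at each node at most one of the edges not leading to $o$ has weight $>1$. In particular, at most two weights at a node exceed $1$.

Let $T$ be the subtree spanned by the nodes. Its vertices of degree one are called \emph{ends}. Tori indexed by the edges of $T$ cut $S^3$ into Seifert pieces $\Sigma_v$ with planar bases and generic fibres $h_v$. A leaf or arrowhead of weight $w$ at $v$ is a fibre of $\Sigma_v$ of order $w$. The arrowheads are the components of $K$.

\subsection{Sides.}\label{sides}
The torus of an edge of $T$ cuts $S^3$ into two knot exteriors $S,\bS$, called the \emph{sides} of the edge. We use the same letters for the two halves of $\Delta$ minus the open edge.

(1) A side $S$ fibres over the circle, transversally to the Seifert fibres. Let $F_S$ be the fibre, and $\xi_S\in H^1(S,\bz)$ the dual generator, positive on Seifert fibres. Put $\chi_S=\chi(F_S)$. One has $R_S=\xi_S(K\cap S)$. Either $S$ is a solid torus and $\chi_S=1$, or $\chi_S<0$. We call $S$ \emph{solid} or \emph{knotted} accordingly. A side not containing $o$ is solid. Thus, of two sides with disjoint interiors, at least one is solid.

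(2) The pair $(\xi_S,\xi_{\bS})$ identifies $H_1(\partial S)$ with $\bz^2$. If $v$ is the endpoint of the edge in $\bS$, and the edge has weight $w$ at $v$, then $h_v=(w,P_v/w)$. For cycles $a\subset S$ and $b\subset\bS$ one has $\lk(a,b)=\xi_S(a)\xi_{\bS}(b)$. Two generic fibres of $\Sigma_v$ have linking number $P_v$. On a smaller side $S_1\subset S$, the class $\xi_S$ is a positive integral multiple of $\xi_{S_1}$.

(3) The base orbifold of each $\Sigma_v\setminus K$ has negative Euler characteristic. Hence $\chi_S-R_S=\chi(F_S\setminus K)<0$. So a solid side has $R_S\geq2$, and a side without arrowheads is knotted.

We also use the notation of (1) and (2) for an edge to a leaf or an arrowhead. Then one half is a tubular neighbourhood of the corresponding fibre, with $\chi=1$ and $R=0$ or $1$. The word ``side'' is reserved for edges of $T$.

The \emph{slope} of a side $S$ at an endpoint $v$ of its edge is $\xi_S(h_v)/\xi_{\bS}(h_v)$.

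\subsection{Lemma.}\label{slope}
{\em The slope of $S$ is smaller at the endpoint in $S$ than at the endpoint in $\bS$. If $S$ is knotted, both slopes are at least $2-\chi_S$.}

\begin{proof}
The first claim is the positivity of the edge determinant. We prove the second by induction on the number of nodes of $S$. Let $v$ be the endpoint in $S$, with weight $w_0$ on the edge and slope $s$. The root lies in $S$. Let $S_1\subset S$ be the half adjacent to $v$ in the direction of $o$ (any adjacent half if $o=v$). Let $w_1$ be its weight, and $w_2$ the product of the remaining weights at $v$. The remaining halves are solid tori, and at most one of them has weight $>1$. Cutting $F_S$ along the tori gives
$$\chi_S=w_1+w_2\chi_{S_1}-w_1w_2,\qquad s=w_1w_2/w_0 .$$
If $w_2=1$, then $\chi_S=\chi_{S_1}$ and $s$ is the slope of $S_1$ at $v$, so induction applies. If $w_2>1$, then $w_0=1$ and $s+\chi_S=w_2(w_1/w_2+\chi_{S_1})$. Here $w_1/w_2$ is the slope of $S_1$ at $v$. The bracket exceeds $1$, trivially if $\chi_{S_1}=1$ and by induction otherwise.
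\end{proof}

\section{The link as a cyclic covering}

\subsection{The covering.}\label{cover}
The projection $\pi:L=L(f,n)\to S^3$ is the cyclic covering branched along $K$ and defined by $\lk(\cdot,K)$ modulo $n$. Let $G=\bz_n$ be its group. For a class $\xi$ downstairs and a cycle $a$ upstairs, we write $\xi(a)$ for $\xi(\pi_*a)$. Elementary covering theory gives the following (compare \cite{N,P2}).

(1) On the torus of an edge $e$ of $\Delta$ one has $\lk(\cdot,K)=R_{\bS}\,\xi_S+R_S\,\xi_{\bS}$. Over it lie $d_e=(n,R_S,R_{\bS})$ tori. Each corresponds to the kernel $\Lambda_e\subset\bz^2$ of this form modulo $n$, which has index $n/d_e$.

(2) Over $\Sigma_v$ lie $d_v$ Seifert manifolds, called \emph{pieces} of $L$, where $d_v$ is the gcd of the numbers $d_e$ at $v$. Their generic fibres cover $h_v$ with degree $N_v$, the order of $\lk(h_v,K)$ in $\bz_n$. The map of the bases is a cyclic branched covering of degree $D_v=n/(N_vd_v)$.

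(3) Over an arrowhead of weight $w$ lies one fibre, of order $N_vw$. Consider a leaf of weight $w$ whose linking number with $K$ has order $t$ in $\bz_n$. Then $N_v=t/(w,t)$. Over the leaf lie $n/t$ fibres of order $w/(w,t)$, and this order is prime to $N_v$. The map of the bases has ramification index $(w,t)$ there.

(4) If a connected union of pieces of $S^3$ meets $K$, then its preimage is connected and $\pi_*$ is onto on $H_1$. So $\xi_S$ is primitive on $\pi^{-1}(S)$ if $R_S>0$. If $R_S=0$, then $\pi^{-1}(S)$ has $d_e$ components, each with one boundary torus. On each of them $\xi_S=(n/d_e)\zeta$, where $\zeta$ is an integral class which maps $H_1$ of the boundary onto $\bz$.

We will often use that a non-trivial finite cyclic group of rotations of the $2$-sphere has two fixed points and acts freely elsewhere.

Let $\G$ be the graph of the minimal normal crossing resolution (loops are allowed). A \emph{rupture vertex} is a vertex of positive genus or of degree $\geq3$. A \emph{star} is a tree with exactly one rupture vertex. The next lemma extends \cite[5.1, 5.2]{MN}.

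\subsection{Lemma.}\label{rupture}
{\em If $T$ has at most one vertex, then $\G$ is a string of rational curves or a star; in the second case the lifted Seifert fibration is that of the central vertex. If $T$ has an edge, then $\G$ is of neither type, and the pieces of $L$ are those of the rupture vertices, with one exception. For $n=2$, the preimage of an end may be a thickened torus whose boundary components are exchanged by $G$. We call such a piece annular.}

\begin{proof}
The case $f=xy$ is clear. Otherwise, pull the suspension back to the modification of $\bc^2$ which extracts only the nodes, and normalize. Then resolve the resulting cyclic quotient singularities minimally. In this resolution each piece gives one vertex. Its genus is that of the base, and its degree is the number of boundary tori and exceptional fibres. All other vertices lie on strings and have self-intersection $\leq-2$. This settles the case of one node.

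Suppose that $T$ has an edge. Give the base of $\Sigma_v$ cone order $w$ at a leaf and $nw$ at an arrowhead of weight $w$. This orbifold has $\chi\leq0$. Equality holds only for a disc with two cone points of order $2$, and then $n=2$ by coprimality of the weights. The base orbifolds of the pieces over $v$ cover it. So each piece gives a rupture vertex, unless its base is an annulus, which is the exception described. Blow-downs therefore affect only the strings through annular vertices. Finally, if $\G$ has no cycle, then at least two pieces have connected boundary, and they give two rupture vertices.
\end{proof}

\subsection{The graph $\calg$.}\label{graph}
Assume that $\G$ has a rupture vertex. For every string of $\G$ joining two rupture vertices (possibly equal), take a thickened torus between the corresponding pieces. Fibre it by circles in the direction of the sum of the two adjacent generic fibres. An annular piece is of this form, since $G$ preserves its fibre and exchanges the two adjacent ones. We count all these thickened tori among the pieces. The resulting decomposition of $L$ depends only on $\G$. Let $\calg$ be its dual graph.

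The new pieces project to collars of splice tori. We record them by \emph{auxiliary} vertices of degree two in $T$, with weights defined by \ref{sides}(2). With this convention, which is in force until \ref{ratio}, one has $T=\calg/G$. For a vertex $\tv$ of $\calg$, let $h_{\tv}$ be the generic fibre of its piece, and let $-\tau_{\tv}$ be the orbifold Euler characteristic of the base.

\subsection{Linking numbers and Euler characteristics.}\label{link}
A \emph{vertical cycle} is an integral combination of Seifert fibres of pieces and of curves on the tori between them. If a union of pieces has planar bases and its graph is a tree, then its first homology is generated by vertical cycles.

Vertical cycles are torsion in $H_1(L)$, so the rational linking numbers $\langle a,h_{\tv}\rangle$ are defined. The matrix $(\langle h_{\tu},h_{\tv}\rangle)$ is a principal submatrix of $-I^{-1}$, where $I$ is the intersection matrix of a suitable resolution. Hence it is positive definite and has positive entries. The transfer gives
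\begin{equation}\label{transfer}
\sum_{\gamma\in G}\langle a,\gamma h_{\tv}\rangle=\lk(\pi_*a,\pi_*h_{\tv}).
\end{equation}
For a non-empty set $\Omega$ of vertices put $\Phi_\Omega=\sum_{\tv\in\Omega}\langle\,\cdot\,,h_{\tv}\rangle$. By \eqref{transfer} and \ref{sides}(2):

\vspace{1mm}

\noindent$(*)$\quad {\em if $\Omega$ is $G$-invariant and lies over $\bS$, then $\Phi_\Omega$ is a positive multiple of $\xi_S$ on the vertical cycles over $S$.}

\vspace{1mm}

The surface $\pi^{-1}(F_S)$ is transversal to the Seifert fibres. It is an $n$-fold covering of $F_S$, totally branched at $R_S$ points. Computing its Euler characteristic in two ways gives
\begin{equation}\label{euler}
\sum_{\tv\ \mathrm{over}\ S}\tau_{\tv}\,\xi_S(h_{\tv})=(n-1)R_S-n\chi_S .
\end{equation}
For a solid side this number is at least $n-2$.

\subsection{Proposition.}\label{twins}
{\em If $f,f'$ are $n$-twins, then $L(f,n)\cong L(f',n)$. If this link is a rational homology sphere, then $\Delta(f)\cong\Delta(f')$.}

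\begin{proof}
Cut $L$ along the tori over all edges of $\Delta$. It falls into circle bundles and solid tori, and it is determined by the following data:
\begin{itemize}
\item the numbers $d_e,d_v$, which give the gluing pattern;
\item the lattices $\Lambda_e$, each with the rays of the adjacent fibres and the two coordinate axes (at a leaf or an arrowhead, one axis is the meridian of the solid torus);
\item the genera of the bases, computed from $D_v,d_v,d_e$ by the Riemann--Hurwitz formula;
\item the Euler numbers $-D_v/(N_vP_v)$ of the closed Seifert manifolds obtained by filling each boundary torus along $\ker\xi_S$, where $S$ is the half not containing $v$.
\end{itemize}

A route from an edge to an arrowhead which passes through a node of an $n$-path is adjacent to a weight divisible by $n$, unless it starts on that path and runs towards its arrowhead. Hence, for an edge off the reversed paths, both numbers $R_S,R_{\bS}$ are unchanged modulo $n$. The coordinates of the adjacent fibres are unchanged too, since every $P_v$ is. Each node has such an edge, so $N_v$ is unchanged.

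Let $e$ lie on one of the paths, and let $S$ contain its leaf in $\Delta(f)$. The same remark gives $n\mid R_S$. So $d_e=1$ and $\Lambda_e=n\bz\times\bz$. For $f'$ the lattice is $\bz\times n\bz$. The map $(a,b)\mapsto(a/n,nb)$ identifies the two lattices and respects the axes and the fibres. Thus all the data agree.

Now assume $b_1(L)=0$. At a node $v$ of one of the paths, $D_v=n$ and the two edges of the path are totally ramified. Since the genus is zero, every other edge at $v$ has $d_e=n$. It does not end at an arrowhead, and there is no arrowhead beyond it, since $\G$ has no cycles. So it leads to a leaf or to a knotted side, and its weight is $>1$ (use \ref{slope}). At most two weights at $v$ exceed $1$ in each diagram, hence $\alpha_i=\beta_i=1$ along the path. An edge between two such nodes would have negative determinant. So the path has a single node, and its reversal gives an isomorphic diagram.
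\end{proof}

\section{Two coverings with the same total space}

\subsection{The setting.}\label{setting}
In this section $L(f,n)\cong L(f',n')$, and their common graph $\G$ (see \cite{Ne}) has a rupture vertex but is not a star. We identify the two links with one manifold $L$, compatibly with the decomposition \ref{graph}. Primes refer to the second covering.

Let $H$ be the group of homeomorphisms of $L$ which permute the pieces and preserve their oriented Seifert fibrations up to isotopy. It contains $G$ and $G'$, and it acts on $\calg$ without inverting edges. We are free to compose $\pi'$ with an element of $H$.

\subsection{Proposition.}\label{common}
{\em After such a change, some vertex $\tv_0$ of $\calg$ lies over a node with an arrowhead in both diagrams. In particular, it is fixed by $G$ and by $G'$.}

\begin{proof}
Assume that this cannot be achieved.

{\bf (1)} {\em The graph $\bar T=\calg/H$ is a segment.} The map $T\to\bar T$ sends the edges at a vertex onto the edges at its image. Hence paths can be lifted, $\bar T$ is a tree, and ends go to ends. Consider the segment between two ends of $\bar T$. Its preimage in $T$ is a forest without isolated vertices, whose vertices of degree one are ends of $T$. There are at least two of these. So one of them is solid and carries an arrowhead. Thus all ends of $\bar T$, with at most one exception, lie under a node of $T$ with an arrowhead. The same holds for $T'$.

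By our assumption $\bar T$ has only two ends. Colour the vertices over them black and white, so that no white vertex of $T$ and no black vertex of $T'$ carries an arrowhead. Let $\Phi_\bullet,\Phi_\circ$ be the functions $\Phi_\Omega$ of the two colour classes. They are $H$-invariant. Write $h_\bullet,h_\circ$ for generic fibres of black and white pieces. The Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
\frac{\Phi_\circ(h_\circ)}{\Phi_\circ(h_\bullet)}\cdot
\frac{\Phi_\bullet(h_\bullet)}{\Phi_\bullet(h_\circ)}>1 .
\end{equation}

{\bf (2)} {\em An upper bound for each factor.} Choose a white vertex $u\in T$ with no white vertex beyond it, as seen from the root. Choose an edge of $T$ at $u$ not leading to the root, and let $w$ be its weight. If $u$ is a node, we can take $w=1$. Indeed, at least two edges of $\Delta$ at $u$ do not lead to the root, one of them has weight $1$, and it ends neither at a leaf nor at an arrowhead.

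The side $S$ beyond this edge contains no white vertex. Let $v$ be an end of $T$ in $S$. It is solid, hence black. Put $c=\xi_{\Sigma_v}(h_{\tv})$, where $\tv$ is the vertex over $v$. By $(*)$ and \ref{sides}(2), the first factor of \eqref{cs} is at most $N_uw/c$. Symmetrically we get a black $u'\in T'$, a white end $v'\in T'$ and numbers $w',c'$, and the second factor is at most $N'_{u'}w'/c'$.

{\bf (3)} {\em Let $k$ be the degree of $u$ in $T$. Then $N_uw/c'\leq nk/(n'd_u)$.} Rescale $\Phi_\bullet$ so that it equals $\xi'_{\Sigma'_{v'}}$ on the vertical cycles over $v'$. By $H$-invariance, it is integral on the vertical cycles of every white piece. Moreover $\Phi_\bullet(h_\circ)=c'$, and $\tau_\circ c'\geq n'-2$ by \eqref{euler}.

By \eqref{transfer}, on the vertical cycles over $u$ the function $(n/d_u)\Phi_\bullet$ comes from a class $\zeta$ on $\Sigma_u$. This class is a positive combination of linking numbers with black fibres. Each piece over $u$ is an unbranched covering of degree $n/d_u$. So $\zeta$ is integral on all fibres and boundary curves of $\Sigma_u$. Since $c'=N_ud_u\zeta(h_u)/n$, we have to show that $k\,\zeta(h_u)\geq n'w$.

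Suppose that $u$ is a node. Let $p,q$ be its leaf weights, missing ones being replaced by $1$. Then
$$\zeta(h_u)\,(k-1/p-1/q)=\tau_\circ c'\geq n'-2 .$$
Both $\zeta(h_u)/p$ and $\zeta(h_u)/q$ are positive integers, so $k\zeta(h_u)\geq n'$. Suppose that $u$ is auxiliary. Then $\tau_\circ=0$, so $n'=2=k$. There are black vertices on both sides of $u$. Hence $\zeta$ is a combination of $\xi_S,\xi_{\bS}$ with positive integral coefficients, and $\zeta(h_u)\geq w$.

{\bf (4)} By (2), (3) and their symmetric versions, the product in \eqref{cs} is at most $kk'/(d_ud'_{u'})$. Let $l$ be the length of $\bar T$. Let $m$ be the number of black vertices of $\calg$ at distance $l$ from a given white vertex. Lifting $\bar T$ along each edge at $u$ shows that $k\leq m$. A path of length $l$ from $v'$ to a black vertex of $T'$ must end at $u'$, so $m\leq d'_{u'}$. Hence $k\leq d'_{u'}$, and likewise $k'\leq d_u$. This contradicts \eqref{cs}.
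\end{proof}

We fix such a vertex $\tv_0$. Distances from $\tv_0$ are preserved by both projections $\calg\to T$ and $\calg\to T'$. Since $T$ is a tree, we get:

\vspace{1mm}

\noindent$(**)$\quad {\em two vertices equidistant from $\tv_0$, which lie on shortest paths from $\tv_0$ to vertices of one $G$-orbit, belong to one $G$-orbit.}

\vspace{1mm}

For the rest of this section we assume that \emph{either $n=n'$, or all genera of $\G$ are zero}.

\subsection{Lemma.}\label{leaves}
{\em The groups $G$ and $G'$ have the same orbits on the vertices of degree one of $\calg$.}

\begin{proof}
Suppose that a $G'$-orbit $\{\tv_1,\dots,\tv_d\}$ of such vertices is not contained in a $G$-orbit. Then $d\geq2$. So the orbit lies over an end of $T'$ without arrowheads. Its piece $S'$ has two leaves, of weights $p,q$, and its edge has weight $1$. Let $\zeta_j$ be the class of \ref{cover}(4) on the piece of $\tv_j$. Put
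$$a_j=h_{\tv_j}/\zeta_j(h_{\tv_j}),\qquad \Phi=\sum_j\langle\,\cdot\,,a_j\rangle .$$
Let $C$ be the union of the remaining pieces. Formula \eqref{transfer} for $\pi'$ gives
\begin{equation}\label{phi}
\Phi=\xi'_{\bS'}\ \text{ on the vertical cycles of }C,\qquad \Phi(a_j)=\frac{n'}{dpq}.
\end{equation}

Under $\pi$, the vertex $\tv_j$ lies over an end of $T$, whose piece we call $S_j$. The vertical cycles of a piece with connected boundary span a line in its rational homology. So $\xi_{S_j}=g_j\zeta_j$ on them, for a positive integer $g_j$. If $S_j$ is solid, then \eqref{euler} for the two coverings gives $g_j(pq-p-q)\geq n-2$. Hence
\begin{equation}\label{gpq}
g_j\,pq>n .
\end{equation}

{\bf (1)} {\em All $S_j$ are solid.} They are not all equal, so one of them, say $S_1$, is solid. Suppose that $S_2$ is knotted. Then its edge has weight $1$. Let $P$ be the product of its weights and $d_0$ the number of pieces over it. By \eqref{transfer},
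$$\langle a_1,a_2\rangle\geq g_1g_2/n,\qquad \langle a_2,a_2\rangle\leq d_0g_2^2/(nP).$$
The $G'$-symmetry gives $\langle a_1,a_1\rangle=\langle a_2,a_2\rangle$, so $\langle a_1,a_2\rangle<\langle a_2,a_2\rangle$. Thus $g_1P<d_0g_2$.

Suppose that $S_2$ contains a component $K_0$ of $K$. Then $d_0=1$, and $g_2$ divides $\xi_{S_2}(K_0)$, which divides $P$. This is a contradiction. Otherwise $d_0g_2=n$ and $P=p_0q_0$, where $p_0,q_0$ are the leaf weights. Then \eqref{euler} gives $p_0q_0-p_0-q_0=pq-p-q$. So $g_1P>n$ as in \eqref{gpq}, again a contradiction.

Consequently the $\tv_j$ are fixed by $G$, and the $S_j$ are distinct.

{\bf (2)} {\em The case $n=n'$.} On the vertical cycles of $C$ we have $n\Phi=\sum_jg_j\xi_{\bS_j}$. For $i\neq j$ write $\xi_{\bS_j}=l_{ij}\xi_{S_i}$ on $S_i$, where $l_{ij}=l_{ji}\geq1$. The surface $F_{\bS_j}$ meets $S_i$ in $l_{ij}$ discs. Put
$$E=\sum_jg_j\Big(\chi_{\bS_j}-\sum_{i\neq j}l_{ij}\Big)\leq0 .$$
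We compute $\sum\tau_{\tv}\Phi(h_{\tv})$ over the pieces of $C$ as in \eqref{euler}, once with each covering:
$$(n-1)\,\Phi\big(\pi^{-1}(K)\cap C\big)-E=(n-1)R'_{\bS'}-n .$$
By \eqref{phi}, the value of $\Phi$ here is an integer. So $E\equiv1\pmod{n-1}$, and therefore $E\leq2-n$.

Let $s_j$ be the slope of $\bS_j$ at the node of $S_j$, and let $g=\min g_j$. By \ref{slope}, $s_j+\chi_{\bS_j}>1$. Now \eqref{phi} and \eqref{transfer} give
$$\frac{n^2}{pq}=n\sum_j\Phi(a_j)=\sum_jg_j\Big(g_js_j+\sum_{i\neq j}g_il_{ij}\Big)
\geq g\Big(\sum_jg_j(s_j+\chi_{\bS_j})-E\Big)>gn .$$
This contradicts \eqref{gpq}.

{\bf (3)} {\em The case of genus zero.} Here $g_j=1$ by \ref{cover}(4), so $pq>n$. Walk in $T'$ from $S'$ to the first vertex $u'$ which has degree $\geq3$ or fewer than $d$ preimages. The part before $u'$ has no arrowheads. By \ref{cover}(4) it lifts to $d$ disjoint paths $A_j\ni\tv_j$, each attached to a vertex $\tu_j$ over $u'$. The group $G$ fixes $\tv_j$, hence also $A_j$ and $\tu_j$.

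The $\tu_j$ are not all distinct. This is clear if $u'$ has fewer than $d$ preimages. Otherwise $u'$ has an adjacent side containing neither $S'$ nor the image of $\tv_0$. An end in this side is solid, so it has one preimage. Then $(**)$ puts all $\tu_j$ in one $G$-orbit, and they coincide.

Thus $k\geq2$ of the paths, say $A_1,\dots,A_k$, are attached to $\tu=\tu_1$. The stabilizer of $\tu$ in $G'$ permutes them transitively. Since the base is planar, $D'_{u'}=k$, and so $N'_{u'}=n'/d$. By \eqref{phi},
$$\Phi(h_{\tu})\geq n'/d .$$

Let $u\in T$ be the image of $\tu$. For $j\leq k$, the path $A_j$ is the preimage of a side $B_j$ adjacent to $u$. By $(*)$ and \ref{cover}(4), $\xi_{B_j}$ is the primitive positive multiple of $\langle\,\cdot\,,h_{\tu}\rangle$ on $H_1(\pi^{-1}(B_j))$. By the $G'$-symmetry, $\xi_{B_j}(h_{\tu})$ does not depend on $j$. So the weights of the $B_j$ at $u$ are equal. Being coprime, they equal $1$, and $\xi_{B_1}(h_{\tu})=N_u$.

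The ratio $\Phi/\xi_{B_1}$ is smaller on $h_{\tu}$ than on $a_1$. Indeed, the terms of $\Phi$ with $j\neq1$ are multiples of $\xi_{B_1}$ over $B_1$, and for the term $j=1$ this is the Cauchy--Schwarz inequality. Since $\xi_{B_1}(a_1)\geq1$, we obtain
$$\Phi(h_{\tu})<N_u\Phi(a_1)\leq nn'/(dpq)<n'/d ,$$
a contradiction.
\end{proof}

\subsection{Proposition.}\label{orbits}
{\em The groups $G$ and $G'$ have the same orbits on $\calg$.}

\begin{proof}
Take two vertices over $u'\in T'$. Prolong the path from the image of $\tv_0$ to $u'$ until it reaches an end of $T'$. By lifting it, we place our two vertices on shortest paths from $\tv_0$ to vertices over this end. If the end has an arrowhead, the endpoints coincide. Otherwise they have degree one and lie in one $G$-orbit by \ref{leaves}. Now apply $(**)$. By symmetry, the orbits of vertices agree. The orbits of edges agree too, because the quotients are trees.
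\end{proof}

\subsection{The ratios $\rho_S$.}\label{ratio}
We may now identify $T$ with $T'$. The auxiliary vertices are the vertices of degree two with $\tau=0$. They are the same for both coverings, and we erase them. The numbers $d_v$, and $d_e$ for edges of $T$, agree. Corresponding sides are denoted by the same letter. By $(*)$ and \eqref{transfer} there are positive rational numbers $\rho_S$ with
\begin{equation}\label{rho}
\xi'_S=\rho_S\,\xi_S\ \text{ on the vertical cycles over }S,\qquad \rho_S\,\rho_{\bS}=n'/n .
\end{equation}

\section{From the common tree to the exponent and the weights}

\subsection{Proposition.}\label{exponent}
{\em In the setting \ref{setting}, assume that all genera of $\G$ are zero. Then $n=n'$.}

\begin{proof}
Otherwise, by symmetry, some prime $\ell$ has positive valuation in $n'/n$. For each edge of $T$ choose a side $S$ such that $\rho_S$ has positive $\ell$-adic valuation. Assign the edge to its endpoint $v$ in $S$.

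Let $M$ be a piece over $v$. The class $\xi'_S$ is divisible by $\ell$ on the vertical cycles of $M$, hence on $H_1(M)$. It is primitive on $\Sigma'_v$. By \ref{cover}(4), $v$ has no arrowhead in $\Delta'$. Moreover, $\xi'_S$ modulo $\ell$ factors through the cyclic group $H_1(\Sigma'_v)/\pi'_*H_1(M)$.

Suppose that two edges, with sides $S_1,S_2\ni v$, are assigned to $v$. The class $\xi'_{S_i}$ takes the value $\pm\delta_{ij}$ on the boundary of $F'_{\bS_j}$. So the two classes are independent modulo $\ell$, and cannot both factor through a cyclic group. Hence the assignment is injective, and it misses only one node $v_0$.

All arrowheads of $\Delta'$ are therefore at $v_0$. By \ref{cover}(4), $\calg$ is a tree. By \ref{common}, $v_0$ has an arrowhead in $\Delta$ as well.

Let $v\neq v_0$ be an end of $T$, and let $S=\Sigma_v$. Both $\xi_{\bS}$ and $\xi'_{\bS}$ are primitive on the homology of $\pi^{-1}(\bS)$, which is generated by vertical cycles. So $\rho_{\bS}=1$ and $\rho_S=n'/n$. From $\xi'_S=(n'/d_v)\zeta$ we get $\xi_S=(n/d_v)\zeta$. By \ref{cover}(4), $v$ has no arrowhead in $\Delta$. Thus in both diagrams $v$ has two leaves and an edge of weight $1$. Evaluating $\xi_{\bS}=\xi'_{\bS}$ on a generic fibre over $v$ gives $N_v=N'_v$.

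If $D_v=1$, a piece over $v$ has two exceptional fibres, of different orders. If $D_v>1$, the boundary and one leaf are totally ramified and the other leaf is unramified. In both cases $D_v$ is the largest number of exceptional fibres of equal order in this piece. Hence $D_v=D'_v$, and $n=N_vd_vD_v=n'$.
\end{proof}

\emph{For the rest of this section $n=n'$, and the genera are arbitrary.}

\subsection{Lemma.}\label{three}
{\em For every side, $\rho_S\in\{1,n,1/n\}$. If $\rho_S=1/n$, then its edge $e$ has $d_e=1$, and}
$$n\mid R_S,\quad (n,R_{\bS})=1,\qquad n\mid R'_{\bS},\quad (n,R'_S)=1 .$$

\begin{proof}
The number $t_S=n\rho_S$ is an integer. It is the value of $\xi'_S$ on the preimage of a curve in $\partial S$ with $\xi_S=1$. Similarly, $\rho_SR_S$ is the value of $\xi'_S$ on $\pi^{-1}(K\cap S)$, so it is an integer. By \eqref{euler},
$$\rho_S\big((n-1)R_S-n\chi_S\big)=(n-1)R'_S-n\chi'_S .$$
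Hence $t_S\chi_S\equiv\chi'_S$ modulo $n-1$. Exchanging the coverings and the sides, we also get $t_S\chi'_{\bS}\equiv\chi_{\bS}$.

Suppose that $S$ is knotted for $f$ and $\bS$ is knotted for $f'$. Then $\chi'_S=\chi_{\bS}=1$. So the negative numbers $t_S\chi_S$ and $t_S\chi'_{\bS}$ are at most $2-n$. Let $s<\bar s$ be the two slopes of $S$ for $f$. By \eqref{rho}, the smaller slope of $\bS$ for $f'$ is $s'=n^2/(t_S^2\bar s)$. Lemma \ref{slope} gives $t_Ss\geq n$ and $t_Ss'\geq n$. Multiplying, we get $s\geq\bar s$, a contradiction.

So one side of each edge, say $S$, is solid for both germs. Then $t_S\equiv1\pmod{n-1}$. Since $t_St_{\bS}=n^2$, also $t_{\bS}\equiv1$. The smaller of these two integers is at most $n$, hence it is $1$ or $n$. This proves the first claim.

If $\rho_S=1/n$, then $\xi_S$ is divisible by $n$ on $\Lambda_e$. As $\Lambda_e$ has index $n/d_e$, we get $d_e=1$ and $\Lambda_e=n\bz\times\bz$. This gives the claims on $R_S,R_{\bS}$. The other two follow by symmetry.
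\end{proof}

\subsection{The local picture at a node.}\label{local}
Call an edge of $T$ \emph{plain} if $\rho_S=1$, and \emph{twisted} otherwise. From here on we also allow $\G$ to be a star, so that $T=T'$ is one node. Fix a node $v$ and write $N=N_v$.

For each twisted edge at $v$, with side $S\not\ni v$, fill the corresponding torus along $\ker\xi_S$. Do this in $\Sigma_v$, in $\Sigma'_v$ and in their common preimage, and call the filled preimage $\hat M$. The fibrations and the coverings extend. By \ref{three}, if $\rho_S=n$, then $\pi$ is totally branched along the core. If $\rho_S=1/n$, then the core is unbranched and has $t=n$ in the notation of \ref{cover}(3). For $\pi'$ the two cases are exchanged.

Thus every non-plain edge at $v$ is now a \emph{branched} or an \emph{unbranched} fibre, and \ref{cover}(3) applies to it as to an arrowhead or a leaf. At most two of these fibres have weight $>1$. Call their weights $p,q$, adding unbranched generic fibres of weight $1$ if there are fewer than two. Let $\sigma=\sum1/w$, summed over the weights of the branched fibres. Then $pq\sigma$ is an integer.

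On a plain edge of weight $w$ we have $N\cdot(w,P_v/w)=N'\cdot(w',P'_v/w')$. If there is such an edge, it follows that $N=N'$ and $P_v=P'_v$, and that all plain weights agree. If there is none, then $d_v=1$ and $N^2pq=n\langle h_{\tv},h_{\tv}\rangle$. In both cases
\begin{equation}\label{e}
N^2pq=N'^2p'q' .
\end{equation}
If there are $k$ plain edges, the base orbifold of $\hat M$ has Euler characteristic
$$-\frac nN\Big(k+\Big(1-\frac1n\Big)\sigma-\frac1p-\frac1q\Big).$$
Together with \eqref{e} this gives
\begin{equation}\label{J}
N\big((n-1)pq\sigma-n(p+q)\big)=N'\big((n-1)p'q'\sigma'-n(p'+q')\big).
\end{equation}
In particular,
\begin{equation}\label{cong}
N(p+q)\equiv N'(p'+q')\pmod{n-1}.
\end{equation}

\subsection{Lemma.}\label{NN}
{\em $N=N'$.}

\begin{proof}
We may assume that there is no plain edge. Then $\hat M$ is, in two ways, a connected $n$-fold cyclic covering of $S^3$.

Suppose that one of the branch loci is an unknot. Then $\hat M=S^3$, and its exceptional fibres have distinct orders. The piece over $v$ is not annular, because twisted edges have $d_e=1$. So it belongs to a rupture vertex, and at least three fibres of $\hat M$ are exceptional or are cores. Each of them is invariant under both groups. Hence $D_v=D'_v=1$ and $N=N'=n$.

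From now on neither branch locus is an unknot. Suppose that $\nu(N)>\nu(N')$ for the valuation $\nu$ at some prime $\ell$.

{\bf (1)} Let $r\geq1$ be the number of branched fibres of $\pi$. By \ref{cover}(3), the fibres of $\hat M$ of order divisible by $\ell$ are exactly the $r$ fibres over them. The valuations of their orders lie between $\nu(N)$ and $\nu(Npq)$. Over a branched fibre of $\pi'$, the valuation of the order is $\nu(N')$ or $\nu(N'p'q')$. Both lie outside this range, by \eqref{e}.

Hence $\ell\nmid N'$, and the weight divisible by $\ell$, say $p'$, is unbranched. The fibres over $p'$ are precisely our $r$ fibres, so these have equal orders. It follows that all branched fibres of $\pi$ have weight $1$. For $r>1$ this holds by coprimality, and for $r=1$ because the branch locus is knotted. Now \ref{cover}(3), applied to $p'$, gives
$$r\mid n,\qquad (N,N')=1,\qquad N'p'=Nn/r .$$

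{\bf (2)} Let $\kappa\in\bz_n$ be the sum of the images of the $r$ meridians. If all $r$ fibres are arrowheads, then $\kappa=r$. If one of them is the core of a twisted edge, it is the only fibre over $p'$; then $r=1$ and $\kappa$ is a unit. So $\kappa$ has order $n/r$.

The fibres of weights $p,q$ are sent to $q\kappa,p\kappa$. By \ref{cover}(3), these elements have orders $Ng_1,Ng_2$, where $p=\alpha_1g_1$, $q=\alpha_2g_2$, and $\alpha_1,\alpha_2$ are the orders of the fibres above. Therefore $n/r=Ng_1g_2$. There are $rg_2$ fibres over $p$ and $rg_1$ fibres over $q$. From \eqref{e} we get $N'q'=\alpha_1\alpha_2$.

{\bf (3)} {\em Assume $N'>1$.} As $(N,N')=1$, steps (1) and (2) also apply with the coverings exchanged. So, say, $\alpha_1=N'$, $r'=rg_2$ and $Np=N'n/r'$. Symmetrically $r'\mid r$. Hence $r=r'$, $g_2=1$ and $q=\alpha_2=q'$. Now \eqref{J} becomes $(N'-N)(nq-n/r)=0$. So $r=q=1$, and the branch locus is an unknot, a contradiction.

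{\bf (4)} {\em Assume $N'=1$.} All exceptional fibres other than those over $p'$ lie over $q'$, so they have the same order. Hence, say, $\alpha_1=1$ and $q'=\alpha_2$.

If $\alpha_2>1$, the number of fibres of order $q'$ is $1$ or $n$, as seen from $\pi'$. It also equals $rg_1<n$. So $r=p=1$, which gives an unknot.

If $\alpha_2=1$, then $n=rNpq$, $p'=Nn/r$ and $q'=1$. By \eqref{cong}, $n-1$ divides $X=rN(p+q)-N-r$. If $p,q\geq2$, then $0<X<n-1$. If one of $p,q$ is $1$, then $r\geq2$ and $X=(n-1)+(r-1)(N-1)$, where $0<(r-1)(N-1)<n-1$. Both cases are impossible.
\end{proof}

\subsection{Lemma.}\label{lists}
{\em The edges at $v$ in $\Delta$ and in $\Delta'$ can be matched, extending the identification $T=T'$, so that one of the following holds.

(i) No edge at $v$ is twisted. The matching preserves weights, leaves and arrowheads.

(ii) The same is true except for two edges $e_-,e_+$. Their weights are $n\alpha,\beta$ in $\Delta$ and $\alpha,n\beta$ in $\Delta'$. The edge $e_-$ is unbranched with $t=n$ for $\pi$, and branched for $\pi'$. For $e_+$ the roles of the coverings are exchanged.}

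\begin{proof}
The plain weights agree by \ref{local}. By \eqref{e} and \ref{NN}, $pq=p'q'$.

Suppose that $N>1$. A fibre of $\hat M$ lies over a branched fibre exactly when its order is divisible by $N$. So there are no twisted edges, and the branched weights agree. Then \eqref{J} gives $p+q=p'+q'$, and (i) holds.

Suppose that $N=1$. Write $p=\alpha_1t_1$ and $q=\alpha_2t_2$, where the $\alpha_i$ are the orders of the fibres above. A branched fibre has $t_i=1$ and one preimage. An unbranched one has $n/t_i$ preimages. The coprime numbers $\alpha_1,\alpha_2$ are determined by $\hat M$, so we can arrange $\alpha_i=\alpha_i'$. Then $t_1t_2=t_1't_2'$, and this number divides $n$.

If $\alpha_1=\alpha_2=1$, then $p+q$ and $p'+q'$ lie in the interval $[2\sqrt{pq},pq+1]$, whose length is less than $n-1$. By \eqref{cong} they are equal, and we may assume $t_i=t_i'$. If some $\alpha_i>1$, counting the fibres of this order gives $t_i=t_i'$ or $\{t_i,t_i'\}=\{1,n\}$. So, up to renumbering, two cases remain. In each we compare the \emph{lists} of the weights of the non-plain edges, marked as branched or unbranched.

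{\bf (1)} {\em $t_i=t'_i$ for $i=1,2$.} A weight $>1$ is branched exactly when $t_i=1$ and there is just one fibre of order $\alpha_i$. So the marks of these weights agree. By \eqref{J}, $\sigma=\sigma'$, and the two lists are equal. If no edge is twisted, this is (i).

A twisted edge appears in one list as an unbranched weight $n\alpha$ and in the other as a branched weight $\alpha$. The common list contains both entries, so $\alpha=1$ by coprimality.

{\bf (2)} {\em $(t_1,t_2)=(n,1)$, $(t'_1,t'_2)=(1,n)$ and $\alpha_1\alpha_2>1$.} Put $\alpha=\alpha_1$ and $\beta=\alpha_2$. Now \eqref{J} reads $\sigma-1/\beta=\sigma'-1/\alpha$. If $\alpha>1$, there is only one fibre of this order, so the weight $\alpha$ is branched for $\pi'$. Likewise a weight $\beta>1$ is branched for $\pi$. Hence the common value above is non-negative. It follows that the list of $\pi$ contains a branched $\beta$ and the list of $\pi'$ a branched $\alpha$, even when one of these numbers is $1$. The numbers of the remaining branched weights $1$ agree.

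So, whenever (i) has not been established, the second list arises from the first as follows. An unbranched $n\alpha$ and a branched $\beta$ are replaced by a branched $\alpha$ and an unbranched $n\beta$, and both unbranched fibres have $t=n$. A twisted edge which is unbranched for $\pi$ has weight divisible by $n$. So it must be the entry $n\alpha$, and its weight for $\pi'$ is $\alpha$; we call it $e_-$. If there is no such edge, then $n\alpha$ belongs to a leaf of $\Delta$ and $\alpha$ to an arrowhead of $\Delta'$, and we match these as $e_-$. The edge $e_+$ is found symmetrically.
\end{proof}

\section{From the link back to $f$ and $n$}

Before proving the theorem, we show that its hypotheses are needed.

\subsection{Example. Twins with genus or with a cycle.}\label{ex1}
The diagram of $f=y(x^4+y^6)$ has one node, with a leaf of weight $2$ and arrowheads of weights $3,1,1$. The path from the leaf to the first arrowhead is a $2$-path, since $R=7$ at the leaf. Its reversal gives the diagram of $x^3+y^{18}$, where $R=3$. So these germs are $2$-twins. This coincidence is classical: $z^2=y(x^4+y^6)$ is Laufer's double point whose maximal ideal cycle differs from the fundamental cycle (see \cite{La2}, and \cite{TT} for all double points with that property).

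Now replace two arrowheads of weight $1$ in each diagram by one edge of weight $1$. Let it lead to a second node, with weight $13$ on this edge, a leaf of weight $2$ and an arrowhead of weight $1$. The new germs are again $2$-twins, and they have multiplicities $5$ and $3$. Their common graph $\G$ has only rational curves, and one cycle.

\subsection{Example. Twins with the same characteristic polynomial.}\label{ex2}
Take $n=2$ and a path with two nodes $v_1,v_2$, with $(\alpha_1,\beta_1)=(1,3)$ and $(\alpha_2,\beta_2)=(3,1)$. We attach further edges; all weights not mentioned are $1$.

At $v_1$ attach two edges. Each leads to a node with weight $9$ on that edge and two arrowheads. At $v_2$ attach one arrowhead and one edge. This edge leads to a node with weight $8$ on it and three arrowheads.

The numbers $R$ along the path are $17,5,1$, so it is a $2$-path. Its reversal is the mirror image, with the attachments at $v_1$ and $v_2$ interchanged. We get two non-equisingular $2$-twins. (Interchanging parts of a diagram is a device known from \cite{DM}.) By the formula for the Alexander polynomial in \cite{EN}, both germs have characteristic polynomial
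$$\frac{(t-1)(t^{34}-1)^2(t^{38}-1)^2(t^{40}-1)^2(t^{44}-1)^2}{t^{17}-1}.$$
By the Sebastiani--Thom theorem, the two suspensions have the same characteristic polynomial, hence the same Milnor number.

\subsection{Example. Different exponents with the same Milnor number.}\label{ex3}
Consider
$$(y^6+x^{18})(y^4+x^{48})+z^3\qquad\text{and}\qquad(y^2+x^{14})(y^2+x^{56})+z^7 .$$
Each diagram has two nodes, joined by an edge with weights $1$ and $4n$. The first node has a leaf of weight $n$. The numbers of arrowheads at the two nodes are $6,4$ and $2,2$ respectively, all of weight $1$.

In both cases $N_v=d_v=1$ at the two nodes, and all edges are totally ramified. The lattice of the middle edge is $n\bz\times\bz$, with fibres $(n,1)$ and $(4n,1)$. The data listed in the proof of \ref{twins} give the same graph $\G$. It is a chain with self-intersections $-2,-2,-2,-1$ and genera $6,0,0,3$. The Milnor numbers are $2\cdot369=738$ and $6\cdot123=738$. The multiplicities are $3$ and $4$.

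\subsection{Theorem.}\label{main}
{\em Assume that $L(f,n)\cong L(f',n')$, with graph $\G$.

(a) If $n=n'$, then $f$ and $f'$ are $n$-twins.

(b) If all genera of $\G$ are zero and $n\neq n'$, then $f$ and $f'$ are equisingular with $x^{n'}+y^a$ and $x^n+y^a$ for some $a\geq2$.}

\vspace{2mm}

Together with Proposition \ref{twins}, this gives all three parts of Theorem 1.

\begin{proof}
{\bf (Case A)} {\em $\G$ has no rupture vertex.} If $\G$ is a string, both suspensions are cyclic quotient hypersurface singularities, so they are of the same type $A_k$. Their Hessians have rank $\geq2$. Hence each pair is $(x^2+y^{k+1},2)$ or $(x^2+y^2,k+1)$, and both claims hold.

If $\G$ is a cycle, then all pieces are annular and $n=n'=2$ by \ref{rupture}. Cusp singularities are taut, that is, their graph determines their analytic type \cite{La1}. So the two surfaces are isomorphic, and $f,f'$ have isomorphic Tjurina algebras. By the Mather--Yau theorem \cite{MY}, the two curves are isomorphic.

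\vspace{2mm}

\noindent{\bf (Case B)} {\em $\G$ has a rupture vertex and $n=n'$.} We have $T=T'$, by \ref{rupture} if $\G$ is a star and by \ref{orbits} otherwise. Apply \ref{lists} at every node. By \eqref{rho}, a twisted edge is $e_-$ at one endpoint and $e_+$ at the other. So the edges $e_\pm$ form disjoint paths, each running from a leaf to an arrowhead of $\Delta$. The diagram $\Delta'$ is obtained by reversing them. The coprimality conditions hold in both diagrams: on twisted edges by \ref{three}, at the leaves because $t=n$, and at the arrowheads because $R=1$. Thus $f,f'$ are $n$-twins.

\vspace{2mm}

\noindent{\bf (Case C)} {\em $\G$ has a rupture vertex, all genera are zero, and $n\neq n'$.} By \ref{exponent}, $\G$ is a star. So the link is a rational homology sphere. Each diagram has one node, and we may take $f,f'$ weighted homogeneous.

Two weighted homogeneous isolated singularities in $\bc^3$ with the same rational homology sphere link have the same weights, normalized to degree one and to the interval $(0,1/2]$. This is shown in the proof of \cite[Theorem 2]{MN}; see also \cite{BN}. Hence $f$ has weights $(1/n',b/a)$ and $f'$ has weights $(1/n,b/a)$, for some coprime $a,b$. If $b=1$, we obtain the Brieskorn pair of the statement.

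Suppose that $b>1$. As $f$ is reduced and contains no power of $y$, it contains a monomial $xy^c$. Then $n'bc=a(n'-1)$, so $n'\mid a$. Likewise $n\mid a$. The germ $f$ is equisingular with $x(x^{n'-1}+y^c)$, and its node has $\lk(h_v,K)=a$. Therefore $N_v=1$ and $D_v=n$. There are at least two arrowheads and the genus is zero, so the map of the bases has no further ramification. The fibre $\{y=0\}$ has linking number $n'$ with $K$, so \ref{cover}(3) gives $n\mid n'$. By symmetry $n'\mid n$, a contradiction.
\end{proof}

\end{document}
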